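\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage{hyperref}
\usepackage{cleveref}
\setcitestyle{authoryear,open={(},close={)}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vst}{\vspace{3mm}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\title{Automation Under Asymmetric Information with Many Tasks:\\ Aggregation and Neutrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A firm divides many tasks between machines and workers who privately know how costly they find each task. The firm's screening problem has one dimension per task. I show that it aggregates. Suppose that costs combine finitely many common factors with task-level shocks that have a power-law tail. As the number of tasks grows, the value of the optimal mechanism depends on task prices only through one CES index per factor. With one factor, private information is neutral: labor's production set is the symmetric-information set multiplied by a constant that is less than one and depends only on the tail index. With two factors, the two families of tasks are substitutes for every distribution of the factors, so the reversals found in two-task models disappear. With unrestricted correlation, convexity is essentially the only restriction on the cost of labor. Aggregation continues to hold when the firm sets wages.
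\end{abstract}

Forecasts of what automation will do to labor rest largely on models in which production is divided into a great many tasks \citep{zeira1998,ar2018}. These models are tractable because the assignment of workers to tasks can be summarized by a few price indices. They also make a clear prediction: when machines take over some tasks, labor crowds into the others and, other things equal, its value there falls. Both features are derived under the assumption that the employer knows how hard each worker finds each task.

\citet{vs2025} shows that this assumption matters. When preferences over two tasks are private and sufficiently heterogeneous, the firm assigns unprofitable work in order to screen. Automating one task can then raise the price of the other, along with the surplus generated by every group of workers. That paper closes by asking what private information does in the richer frameworks used in applications. The obstacle is that every additional task adds a dimension to the screening problem. Solutions to such problems are rarely available \citep{rc1998,ddt2017}, and \citet{vs2026} describes the optimal many-task mechanism as an open question.

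This paper answers the question when the number of tasks is large. Tasks are grouped into finitely many families. A worker's cost of a task is the product of a factor common to its family and an independent shock, and both are private. The factors may have any joint distribution. The shocks have a power-law lower tail with index $\alpha$, which includes the Fr\'echet efficiencies that are standard in quantitative assignment models. No restriction is placed on the firm's mechanism. The main result, \Cref{thm:agg}, is that the value of the optimal mechanism converges, uniformly in task prices, to a function of one CES index for each family. These are the same indices that arise under symmetric information. The proof also constructs mechanisms that approach this value.

Two observations drive the result. First, nearly all the value that a worker can produce comes from the few tasks she finds unusually easy. The other tasks serve only as a means of imposing effort. Second, under a power law, learning \emph{which} tasks these are says nothing about \emph{how} easy they are per unit of value, whatever the prices. Prices therefore matter only through the expected number of attractive tasks in each family, and this number is a power of the CES index. The problem does not become one-dimensional, however. Even in the limit, the firm strictly gains by offering jobs that combine several tasks. The proof must therefore compare multidimensional screening problems without solving them.

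With a single factor, aggregation implies that private information is neutral (\Cref{thm:neutral}). The set of outputs that the firm can obtain from a group of workers is asymptotically the symmetric-information set multiplied by a constant $\kappa(\alpha)<1$. The loss can be large: at $\alpha=2$ it lies between 37 and 64 percent of output. But it is the same in every direction, so it acts exactly like a fall in labor productivity. Automation then has its textbook effects, however dispersed preferences are. The same effects obtain with two factors, at the level of the two families (\Cref{thm:auto}). This case is the model of \citet{vs2025} with each task subdivided, and the subdivision removes the reversals for every distribution of relative costs.

Some restriction on correlation is indispensable. \Cref{thm:anything} shows that if there are two tasks which cannot be automated, then every increasing, convex, piecewise linear function is, up to a constant, the cost of having labor perform the remaining tasks in some economy. What separates the economies in which the standard predictions hold from those in which anything can happen is thus the dependence among a worker's costs, rather than their dispersion. Finally, \Cref{thm:wage} shows that aggregation does not rely on fixed wages.

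\vst
\noindent\textit{Related literature}
\vst

The model is the many-task version of \citet{vs2025}, and the division of the firm's problem into inner and outer programs follows \citet{baron2025}. \citet{vs2026} allows for many tasks, identifies when choice is valuable, and characterizes obviously strategy-proof trading mechanisms. \citet{ar2024} study automation when wages exceed opportunity costs by given wedges. \Cref{thm:neutral} derives a constant wedge, in productivity, from optimal screening.

That power-law draws yield CES aggregates when there are no incentive constraints is classical \citep{kortum1997,ek2002}, and underlies the assignment models of \citet{hhjk2019} and \citet{bmv2019}. The contribution here is that this aggregation survives optimal multidimensional screening.

In mechanism design, many-good limits usually eliminate information rents through a law of large numbers \citep{armstrong1999,js2007}. Here output is determined by extremes, and the loss persists. The closest result is due to \citet{no2024}, who maximize residual surplus in a symmetric market with independent values. They reduce their problem exactly to one in the value of the favorite object, and then take extreme-value limits. The analogous reduction fails here, and the comparative statics of interest require arbitrary asymmetric prices. \citet{thanassoulis2004} and \citet{tokarski2026} study how mixed options screen agents who are nearly indifferent among goods, which is the reason it fails. \citet{kothari2019} exploit approximate symmetries among independent goods to compute near-optimal mechanisms for a unit-demand buyer.

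The proofs borrow two ideas. \Cref{lem:stable} adapts the device of sharing profit with the agent to make a menu robust \citep{balcan2008,mp2017}, with the status-quo job in the place of money. The upper bound in \Cref{thm:agg} conditions on a set of exceptional tasks, in the spirit of the core--tail decomposition of \citet{liyao2013}. \Cref{thm:anything} is in the tradition of \citet{sonnenschein1973} and \citet{debreu1974}.

\Cref{sec:model} sets out the model and \Cref{sec:solution} gives the aggregation and neutrality results. \Cref{sec:automation} turns to automation, \Cref{sec:wages} lets the firm set wages, and \Cref{sec:conclusion} concludes. Two lemmas appear in \Cref{sec:aux} and the remaining proofs in \Cref{sec:proofs}.

\section{Model}\label{sec:model}

\noindent\textbf{Setup:} There are finitely many tasks and $J$ groups of workers, each of unit mass. A \emph{job} is a vector $x\ge0$ of task quantities. Assigning it to a worker in group $j$ costs the firm $\pi_j\cdot x$, where $\pi_j\gg0$ is known. The worker bears a \emph{workload} $\theta\cdot x$, where her \emph{type} $\theta\gg0$ is private. She may insist on her group's \emph{status-quo job} $e_j\ge0$, $e_j\neq0$. I omit the group index when only one group is involved.

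A \emph{mechanism} is a Borel map $x(\cdot)$, defined on a set of types of probability one, such that
\begin{align}
\theta\cdot x(\theta)&\le\theta\cdot x(\theta')&&\text{for all }\theta,\theta',\tag{IC}\\
\theta\cdot x(\theta)&\le\theta\cdot e&&\text{for all }\theta.\tag{IR}
\end{align}
A \emph{menu} is a compact set of jobs that contains $e$. Letting each type pick a cheapest job from a menu defines a mechanism. Two types are \emph{$\delta$-close} if all their coordinate ratios lie in $[(1+\delta)^{-1},1+\delta]$.

\vst
\noindent\textbf{The firm's program:} The \emph{incentive-feasible set} $\F$ is the closure of the set of aggregates $\E[x(\theta)]$ over all mechanisms. It is convex, and it is bounded in all the cases considered below. Its support function is the value of the \emph{inner program},
\[
S(w):=\sup_{x(\cdot)}\ \E[w\cdot x(\theta)].
\]
I call $w\cdot x$ the \emph{value} of job $x$ at weights $w$. If types are observable, (IC) is dropped. The resulting set is denoted $\F^\circ$, and its support function is $S^\circ(w)=\E[(\theta\cdot e)\max_k w_k^+/\theta_k]$, where $w_k^+=\max\{w_k,0\}$.

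Machines matter for labor through the vector $\ell$ of tasks that they leave undone. The cost of completing $\ell$ with labor is given by the \emph{outer program} and its dual,
\begin{equation}\label{eq:L}
L(\ell):=\min\Big\{\sum_j\pi_j\cdot n_j:\ n_j\in\F_j,\ \sum_j n_j=\ell\Big\}
=\sup_\lambda\Big\{\lambda\cdot\ell-\sum_jS_j(\lambda-\pi_j)\Big\}.
\end{equation}
A maximizer $\lambda$ is a vector of \emph{task prices}, and $S_j(\lambda-\pi_j)$ is the \emph{surplus generated by group $j$}.

\vst
\noindent\textbf{Preferences:} There are $H$ families, each containing $K$ tasks. I hold $H$ fixed and let $K$ grow.

\begin{assumption}\label{ass}
The cost of task $k$ in family $h$ is $\theta_{hk}=\xi_h\eps_{hk}/s_K$, where:
\begin{enumerate}[i.]
\item The vector of factors $\xi$ has a distribution with compact support in $\R^H_{++}$.
\item The shocks $\eps_{hk}>0$ are i.i.d., independent of $\xi$, and have mean one. Their cdf $G$ is positive on $(0,\infty)$, and for some $\alpha\in(1,\infty)$,
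\[
\lim_{\sigma\downarrow0}G(\sigma z)/G(\sigma)=z^\alpha\quad\text{for all }z>0.
\]
The constants $s_K$ satisfy $KG(s_K)\to1$.
\item The status quo is diversified: $e_{hk}=s_K\bar e_h\nu_{hk}$, where $\bar e\in\R^H_+\setminus\{0\}$ is fixed and each $\nu_h$ is a probability vector with $\max_k\nu_{hk}\to0$.
\end{enumerate}
\end{assumption}

The constant $s_K$ tends to zero. It only fixes the units in which tasks are counted, so that output stays bounded as the scope for specialization grows. Part ii holds if the efficiencies $1/\eps_{hk}$ are Fr\'echet or Pareto, or if the shocks are gamma distributed, with shape parameter $\alpha$. Part iii holds if tasks are assigned at random under the status quo.

\section{Solving the firm's program}\label{sec:solution}

\subsection{The pool model}

The limit of the inner program is described by an auxiliary model that involves neither $K$ nor the particular cdf $G$. For non-negative integers $N=(N_1,\dots,N_H)$, the \emph{$N$-pool model} has tasks $(h,i)$ for $i=0,\dots,N_h$. Task $(h,i)$ costs $\xi_ht_{hi}$, where $t_{h0}=1$ and the other $t_{hi}$ are independent of each other and of $\xi$, with
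\[
\Pr(t_{hi}>z)=\exp(-z^\alpha/N_h).
\]
The status quo consists of $\bar e_h$ units of each task $(h,0)$. Given $A\in\R^H_+$, let $\Phi_N(A)$ be the value of the inner program with weight $A_h$ on the tasks $(h,i)$, $i\ge1$, and weight zero on $(h,0)$. Define
\[
\Phi(A):=\sup_N\Phi_N(A),\qquad
\Phi^\circ(A):=\Gamma(1-1/\alpha)\,\E\Big[(\xi\cdot\bar e)\Big(\sum_h(A_h/\xi_h)^\alpha\Big)^{1/\alpha}\Big].
\]
Task $(h,i)$ stands for the worker's best task in the $i$th of $N_h$ pools into which family $h$ is divided. Task $(h,0)$ stands for a thin slice of all the tasks in the family.

\subsection{Aggregation}

For weights $w\in\R^{HK}$ of any sign, define the CES indices
\[
A_h(w):=\Big(\frac1K\sum_{k=1}^K(w_{hk}^+)^\alpha\Big)^{1/\alpha}.
\]

\begin{theorem}\label{thm:agg}
Under \Cref{ass}, $\Phi$ is finite, non-decreasing and sublinear, and as $K\to\infty$,
\[
\sup_{\|w\|_\infty\le1}\big|S_K(w)-\Phi(A(w))\big|\to0,\qquad
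\sup_{\|w\|_\infty\le1}\big|S_K^\circ(w)-\Phi^\circ(A(w))\big|\to0 .
\]
\end{theorem}
\begin{proof}
See \Cref{proof:agg}.
\end{proof}

Private information thus changes the function applied to the indices, but not the indices themselves. The firm can come arbitrarily close to its optimal value as follows. It splits the positive-weight tasks of each family into pools with equal totals of $w_{hk}^\alpha$, and posts a menu from the pool model. Each job on this menu specifies an amount of value to be produced in each pool, together with some diversified work. The worker selects a job and decides which task to perform in each pool.

The harder half of the theorem is that nothing does better. In principle the firm could tailor its offers to the identity of a worker's favorite tasks, or screen on the many tasks that she dislikes. To rule this out, I mark each task at random, with a probability that decreases in its cost per unit of value. The firm is then told which tasks are marked and what the shocks to all the others are. The marking probability is chosen so that the firm's remaining problem is approximately a pool model. The extra information can only help the firm, so this gives an upper bound.

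\subsection{Neutrality}

When $H=1$, both $\Phi$ and $\Phi^\circ$ are linear functions of a single index.

\begin{theorem}\label{thm:neutral}
Let \Cref{ass} hold with $H=1$. There is a constant $\kappa(\alpha)$, depending only on $\alpha$, such that the Hausdorff distance between $\F_K$ and $\kappa(\alpha)\F_K^\circ$ in the norm $\|\cdot\|_1$ tends to zero. Moreover,
\begin{equation}\label{eq:kappa}
\max_{c>0}\frac{1-e^{-c}}{c^{1/\alpha}\,\Gamma(1-1/\alpha)}\ <\ \kappa(\alpha)\ \le\ 1-\frac1\alpha\Big[1-\Big(1-\frac1\alpha\Big)^{\alpha}\Big].
\end{equation}
\end{theorem}
\begin{proof}
See \Cref{proof:neutral}.
\end{proof}

The sets being compared do not shrink, since $S_K^\circ(\one)\to\bar e\,\Gamma(1-1/\alpha)>0$. An observer of aggregate quantities and task prices therefore cannot distinguish the limit economy from one with observable types and proportionally lighter status-quo workloads. The bounds give $0.36<\kappa(2)\le0.625$. They also show that $\kappa(\alpha)\to0$ as $\alpha\downarrow1$ and $\kappa(\alpha)\to1$ as $\alpha\to\infty$. Greater dispersion of preferences can make private information very costly, but it does not bias the composition of output.

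The left side of \eqref{eq:kappa} is what the firm obtains by treating the problem as one-dimensional, that is, by offering the best quota of value to be met on a single task of the worker's choosing. The inequality is strict because a worker whose best task is mediocre tends to have a second task that is almost as good. A job that combines two tasks, with a slightly lower quota, attracts such workers while tempting few of the others.

\section{Automation}\label{sec:automation}

\subsection{Notation and terminology}

Suppose that every group satisfies \Cref{ass}, with a common $G$ but with its own $\bar e$ and its own distribution of $\xi$. To compare economies of different sizes, divide the tasks into a fixed finite set of \emph{categories}. Category $c$ lies within one family and contains a share of that family's tasks tending to $\chi_c>0$. The costs $\pi_j$ are constant on categories, and $\ell$ now lists the total required in each category.\footnote{If the status quo is uniform within categories, averaging over permutations of tasks shows that it costs nothing to spread these totals evenly.} By \Cref{thm:agg}, the support functions in \eqref{eq:L} converge to
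\[
S_j^\infty(w)=\Phi_j(A(w)),\qquad A_h(w)=\Big(\sum_{c\text{ in }h}\chi_c(w_c^+)^\alpha\Big)^{1/\alpha}.
\]
Let $L^\infty$ be the labor-cost function that they define. Call $\ell$ \emph{regular} if it is interior to the domain of $L^\infty$ and $L^\infty$ is differentiable there. By convexity, almost every point of the domain is regular.

\begin{proposition}\label{prop:limit}
Let $\ell$ be regular. As $K\to\infty$, task prices converge to $\lambda(\ell):=\nabla L^\infty(\ell)$, and the surplus generated by group $j$ converges to $S_j^\infty(\lambda(\ell)-\pi_j)$. Let $n_j$ be any limit point of the group's optimal allocations. If $A_h(\lambda(\ell)-\pi_j)>0$, then for some $\psi_{jh}\ge0$,
\begin{equation}\label{eq:shares}
n_{jc}=\psi_{jh}\,\chi_c\big((\lambda_c(\ell)-\pi_{jc})^+\big)^{\alpha-1}\quad\text{for every category $c$ in family $h$}.
\end{equation}
\end{proposition}
\begin{proof}
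See \Cref{proof:auto}.
\end{proof}

Equation \eqref{eq:shares} is the familiar constant-elasticity formula for task shares. It is a testable prediction that holds for any number of factors, and it shows that the usual way of recovering $\alpha$ from within-family shares remains valid under private information. Below, prices, surpluses and allocations refer to these limits. An \emph{increase in automation} is a reduction in $\ell$.

\subsection{The labor-market effects of automation}

\begin{theorem}\label{thm:auto}
Suppose that $H=1$, or that $H=2$ and the categories are the two families. Let $\ell'\le\ell$ be regular. Whatever the distributions of the factors, the increase in automation from $\ell$ to $\ell'$
\begin{enumerate}[i.]
\item weakly lowers every task price;
\item weakly lowers the surplus generated by every group; and
\item does not strictly raise, in all categories at once, the output of any group that generated positive surplus at $\ell$.
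\end{enumerate}
\end{theorem}
\begin{proof}
See \Cref{proof:auto}.
\end{proof}

In \citet{vs2025}, the corresponding conclusions require a bound on the heterogeneity of relative costs. No bound is needed here, although $\xi_1/\xi_2$ plays the role of the relative cost in that model and remains private. The reversals there arise because screening uses up a substantial quantity of a task that the firm would prefer not to assign. Once tasks are subdivided, the firm can impose the same burden with a vanishing quantity of work, by assigning tasks without regard to the worker's aptitude for them. Screening still distorts jobs, but it no longer ties the output of one family to that of the other.

\subsection{Unrestricted correlation}

Under symmetric information $S^\circ$ is submodular, so tasks are substitutes however costs are correlated. Under private information no such prediction is available. Consider $d$ tasks that may be automated, and two more tasks whose requirements $(\ell_a,\ell_b)$ are fixed.

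\begin{theorem}\label{thm:anything}
Let $C:[0,1]^d\to\R$ be the maximum of finitely many affine functions with strictly positive slopes, and let $\delta>0$. There is an economy with $d+2$ tasks, two groups, and finitely many types, any two of which are $\delta$-close, together with requirements $(\ell_a,\ell_b)$ and a constant $C_0$, such that
\[
L(\ell,\ell_a,\ell_b)=C(\ell)+C_0\qquad\text{for all }\ell\in[0,1]^d .
\]
If each task is replaced by a family as in \Cref{ass}, with the original types as factors, then $L^\infty(\cdot,\ell_a,\ell_b)\to C+C_0$ as $\alpha\to\infty$, uniformly on compact subsets of $(0,1]^d$.
\end{theorem}
\begin{proof}
See \Cref{proof:anything}.
\end{proof}

Such functions are uniformly dense among the continuous, non-decreasing, convex functions on the cube. In the construction, one type performs all the automatable work. The other types specialize in task $b$, and their quota is limited by whichever of them is most tempted by the first type's job. Each of them supplies one affine piece of $C$. When $\delta$ is small, the first type is a small share of its group.

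\begin{corollary}\label{cor:data}
Finitely many observations $(\ell^i,\lambda^i)\in[0,1]^d\times\R^d_{++}$ are the quantities and prices of the automatable tasks in some economy, with the other requirements held fixed, if and only if they are cyclically monotone: $\sum_r\lambda^{i_r}\cdot(\ell^{i_{r+1}}-\ell^{i_r})\le0$ along every cycle of observations.
\end{corollary}
\begin{proof}
Necessity follows from the convexity of $L$. Conversely, cyclically monotone data are subgradients of some convex function \citep[Theorem 24.8]{rock1970}. Let $C$ be the maximum of the corresponding supporting affine functions. The proof of \Cref{thm:anything} shows that the slope of any active piece of $C$ extends to a vector of task prices.
\end{proof}

\section{Wage setting}\label{sec:wages}

Now drop the status quo and let the firm pay for work. A \emph{contract} is a job $x$ and a wage $\omega$, and it gives the worker the payoff $U=\omega-(\theta\cdot x)^\gamma$. The firm offers a compact set of contracts, and each worker identifies a best one. She accepts it with probability $P(U)$, where $P$ is non-decreasing and vanishes for $U<0$. This describes a monopsonist whose workers have private outside options, drawn independently of $\theta$. Let
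\[
\Pi_K(w):=\sup\ \E\big[(w\cdot x-\omega)P(U)\big],
\]
where the supremum is over sets of contracts and Borel tie-breaking rules. Let $\Psi_N(A)$ be the same value in the $N$-pool model, and let $\Psi:=\sup_N\Psi_N$.

\begin{theorem}\label{thm:wage}
Let parts i and ii of \Cref{ass} hold, and let $\gamma>\alpha/(\alpha-1)$. Then $\Psi$ is finite, non-decreasing and convex, and for every $\bar w>0$,
\[
\sup_{\|w\|_\infty\le\bar w}\big|\Pi_K(w)-\Psi(A(w))\big|\to0 .
\]
\end{theorem}
\begin{proof}
See \Cref{proof:wage}.
\end{proof}

The condition on $\gamma$ ensures that expected surplus is finite. The proof of \eqref{eq:shares} uses only that the limiting value is a non-decreasing convex function of the indices, so the share formula also holds under wage setting. If $H=1$ and $P(U)=1$ for $U\ge0$, then multiplying jobs by $A^{1/(\gamma-1)}$ and wages by $A^{\gamma/(\gamma-1)}$ shows that $\Psi(A)=\Psi(1)A^{\gamma/(\gamma-1)}$. The symmetric-information profit has the same form, so private information again reduces to a constant wedge.

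\section{Conclusion}\label{sec:conclusion}

With many tasks, private information about task-level shocks can sharply reduce what a firm obtains from its workers while leaving the CES structure of task assignment intact. It can change qualitative predictions only when there are several common factors, and if these are unrestricted it can change them in any way consistent with convexity. Evidence on how a worker's preferences are correlated across tasks is therefore more informative about the effects of automation than evidence on their dispersion.

The aggregation results are limits, and I have not established a rate of convergence. The constant $\kappa(\alpha)$ is characterized by a sequence of finite-dimensional screening problems and is bounded, but it is not obtained in closed form. The fixed-wage results also require a diversified status quo. It remains open how much of the aggregation survives when workers are already specialized.

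\section*{Appendix}
\appendix

\section{Auxiliary results}\label{sec:aux}

\subsection{Stability of the inner program}

\begin{lemma}\label{lem:stable}
Fix a finite set of tasks, a status quo $e$, weights $w\ge0$, and $\delta\in(0,1/3]$. Let $x(\cdot)$ be a bounded map that satisfies (IC) and (IR) on a set of types $D$, with $w\cdot x(\cdot)\le X$. There is a menu such that, if $\theta'$ is $\delta$-close to some $\theta\in D$, every cheapest job for $\theta'$ has value at least $w\cdot x(\theta)-(3+X)^2\sqrt\delta$.
\end{lemma}
\begin{proof}
Let $\beta=(1+4\delta+X\sqrt\delta)^{-1}$. The menu consists of $e$ and the jobs
\[
T(z)=\beta\big[z+\sqrt\delta\,(X-w\cdot z)\,e\big]
\]
for $z$ in the closure of $x(D)$. Rescale the two types so that $\theta\cdot e=\theta'\cdot e=1$. Their coordinate ratios then lie in $[1-3\delta,1+3\delta]$. Write $x=x(\theta)$ and $u=\theta\cdot x\le1$.

Since $\theta'\cdot T(x)\le\beta(1+3\delta+X\sqrt\delta)<1$, the job $e$ is not cheapest for $\theta'$. Suppose $T(z)$ is. By (IC), $\theta\cdot z\ge u$. Comparing $T(z)$ with $T(x)$ therefore gives
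\[
\sqrt\delta\,(w\cdot x-w\cdot z)\le\theta'\cdot x-\theta'\cdot z\le(1+3\delta)u-(1-3\delta)u\le6\delta .
\]
Hence $w\cdot T(z)\ge w\cdot z-(1-\beta)X\ge w\cdot x-(6+4X+X^2)\sqrt\delta$.
\end{proof}

\subsection{Tail estimates}

Let $Y_K=\max_{h,k}s_K/\eps_{hk}$, $\bar\eps_h=\sum_k\nu_{hk}\eps_{hk}$, and $Z_K=Y_K\sum_h\bar\eps_h$. Let $W_m$ be the distribution on $(0,\infty)$ with survival function $\exp(-z^\alpha/m)$.

\begin{lemma}\label{lem:tail}
Under \Cref{ass}:
\begin{enumerate}[i.]
\item $KG(s_Kz)\to z^\alpha$ uniformly on bounded intervals of $[0,\infty)$.
\item For each $\beta\in(1,\alpha)$ there is $B$ such that $\Pr(Y_K>R)\le BR^{-\beta}$ for all $R\ge1$ and all large $K$.
\item $\E|\bar\eps_h-1|\to0$, $\limsup_K\E[Z_K]<\infty$, and $\lim_{p\downarrow0}\limsup_K\sup_{\Pr(E)\le p}\E[Z_K1_E]=0$.
\item Fix $m>0$. As $\sigma\downarrow0$, the total mass of the measure $e^{-z^\alpha/m}\,dG(\sigma z)/G(\sigma)$ tends to $m$, and the normalized measure converges weakly to $W_m$.
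\end{enumerate}
\end{lemma}
\begin{proof}
Part i holds because monotone functions that converge to a continuous limit do so uniformly on compact intervals.

Write $r_\sigma(z)=G(\sigma z)/G(\sigma)$. Potter's bound \citep[Theorem 1.5.6]{bgt1987} says that for each $\eta>0$ there is $\sigma_0$ with $r_\sigma(z)\le2\max\{z^{\alpha-\eta},z^{\alpha+\eta}\}$ whenever $\sigma\le\sigma_0$ and $\sigma z\le\sigma_0$. Since $G\le1$, the bound extends to all $z>0$ with $2/G(\sigma_0)$ in place of $2$. Part ii follows from $\Pr(Y_K>R)\le HKG(s_K)\,r_{s_K}(1/R)$.

For part iv, integration by parts shows that the mass of $(0,z]$ is
\[
e^{-z^\alpha/m}r_\sigma(z)+\int_0^z r_\sigma(y)\,\frac{\alpha y^{\alpha-1}}{m}\,e^{-y^\alpha/m}\,dy .
\]
By Potter's bound and dominated convergence this tends to $m(1-e^{-z^\alpha/m})$, including for $z=\infty$.

In part iii, the first claim follows by truncating the shocks and applying Chebyshev's inequality, because $\sum_k\nu_{hk}^2\to0$. Next, $\bar\eps_h$ is non-decreasing in the independent shocks, while $Y_K1_{\{Y_K>R\}}$ is non-increasing. Such functions are negatively correlated (Harris's inequality). With part ii, this gives, for a constant $B'$,
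\[
\E[Z_K1_E]\le B'R^{1-\beta}+R\sum_h\big(\Pr(E)+\E|\bar\eps_h-1|\big)
\]
for every event $E$ and every $R\ge1$. The other two claims follow.
\end{proof}

\section{Omitted proofs}\label{sec:proofs}

\subsection{Proof of \texorpdfstring{\Cref{thm:agg}}{Theorem 1}}\label{proof:agg}

\begin{proof}
In a pool model with $N_h\ge1$, the variable $T_h=\min_{i\ge1}t_{hi}$ has distribution $W_1$. For independent variables with this distribution and any $c\in\R^H_+$,
\begin{equation}\label{eq:frechet}
\E\big[\max_hc_h/T_h\big]=\Gamma(1-1/\alpha)\Big(\sum_hc_h^\alpha\Big)^{1/\alpha}.
\end{equation}
Hence (IR) gives $\Phi_N\le\Phi^\circ$. Each $\Phi_N$ is the support function of a subset of $\R^H_+$. So $\Phi$ is finite, non-decreasing and sublinear, and therefore Lipschitz.

By compactness, it suffices to consider weights $w=w^K$, bounded by some $\bar w$, along a subsequence on which $A(w^K)\to A$. We must show that $S_K(w)\to\Phi(A)$ and $S_K^\circ(w)\to\Phi^\circ(A)$. Below, $B$ denotes a constant that depends only on $\bar w$ and the primitives, and may change from line to line. Let
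\[
\tau_{hk}:=\frac{\eps_{hk}}{s_Kw_{hk}^+}\in(0,\infty].
\]
Producing one unit of value on task $(h,k)$ takes workload $\xi_h\tau_{hk}$. Also $\theta\cdot e=\sum_h\bar e_h\xi_h\bar\eps_h$. Any job that satisfies (IR) therefore has
\begin{equation}\label{eq:dom}
w\cdot x\le(\theta\cdot e)\max_{h,k}\frac1{\xi_h\tau_{hk}}\le BZ_K .
\end{equation}

\textit{Step 1: Pools.} In computing $\Phi(A)$ we may restrict attention to $N$ such that $N_h\ge1$ if and only if $A_h>0$. Indeed, if $N_h=0$, a pool can be added and ignored. If $A_h=0$, we can condition on $(t_{hi})_{i\ge1}$ and replace each unit of task $(h,i)$ with $t_{hi}$ units of $(h,0)$, which changes neither workloads nor values.

Fix such an $N$. If $A_h>0$, divide the positive-weight tasks of family $h$ into $N_h$ pools, so that $K^{-1}\sum_kw_{hk}^\alpha\to A_h^\alpha/N_h$ on each pool. This is possible because each term is at most $\bar w^\alpha/K$. Define
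\[
t^K_{hi}=A_h\min\{\tau_{hk}:k\text{ in pool }i\}\quad(i\ge1),\qquad t^K_{h0}=\bar\eps_h .
\]
By \Cref{lem:tail}.i,
\[
\Pr(t^K_{hi}>z)=\prod_{k\text{ in pool }i}\big(1-G(s_Kw_{hk}z/A_h)\big)\to\exp(-z^\alpha/N_h).
\]
The pools are disjoint and $\bar\eps_h\to1$ in probability. So $t^K$ converges in distribution to the vector $t$ of the $N$-pool model, and it is independent of $\xi$. If $A_h=0$, the same estimate gives $\max_k1/\tau_{hk}\to0$ in probability.

The middle term of \eqref{eq:dom} has expectation $S_K^\circ(w)$, and it converges in distribution to $(\xi\cdot\bar e)\max_hA_h/(\xi_hT_h)$. \Cref{lem:tail}.iii and \eqref{eq:frechet} now give $S_K^\circ(w)\to\Phi^\circ(A)$.

\textit{Step 2: The lower bound.} Fix $\eta>0$. Choose a mechanism for the $N$-pool model and a compact set $D$ of types on which it collects expected value at least $\Phi_N(A)-\eta$. By (IR) the mechanism is bounded on $D$. Apply \Cref{lem:stable}, with $\delta$ small enough that the loss is at most $\eta$, to obtain a menu $\mathcal M$.

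For each $y\in\mathcal M$, offer the following jobs in the original model. The worker performs $s_K\nu_{hk}y_{h0}$ units of every task $(h,k)$. In addition, in each pool $(h,i)$ she selects one task $k$ and performs $A_hy_{hi}/w_{hk}$ units of it. These jobs form a compact set, which contains $e$ because $\mathcal M$ contains the status quo of the pool model. The least workload among the jobs associated with $y$ is $\sum_{h}\sum_{i\ge0}\xi_ht^K_{hi}y_{hi}$. The worker therefore chooses from $\mathcal M$ exactly as the pool type $(\xi_ht^K_{hi})$ would. The value of her job is at least
\[
\sum_hA_h\sum_{i\ge1}y_{hi}-\bar ws_K\sum_hy_{h0},
\]
and the last term tends to zero uniformly on $\mathcal M$.

By Skorokhod's representation theorem we can couple $t^K$ and $t$, independently of $\xi$, so that the two pool types are $\delta$-close with probability tending to one. Values in the pool model are non-negative. Hence $\liminf S_K(w)\ge\Phi_N(A)-2\eta$, and so $\liminf S_K(w)\ge\Phi(A)$.

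\textit{Step 3: Marking.} Fix $\eta\in(0,1)$ and $m,M>1$. Given the shocks, mark each task independently with probability $\exp(-\tau_{hk}^\alpha/m)$. Let $I_h$ be the set of marked tasks in family $h$, and now let $N_h=|I_h|$. Let $\mathcal G$ be the $\sigma$-field generated by the sets $I_h$ and the shocks of all unmarked tasks.

The pairs consisting of a task's shock and its mark are independent across tasks. So, given $\mathcal G$, the factor $\xi$ has its original distribution, and the marked $\tau_{hk}$ are independent of $\xi$ and of each other. The conditional distribution of a marked $\tau_{hk}$ is the normalized measure of \Cref{lem:tail}.iv with $\sigma=s_Kw_{hk}\le s_K\bar w$. It therefore converges to $W_m$, uniformly over tasks. By the same lemma, task $(h,k)$ is marked with probability $(m+o(1))G(s_Kw_{hk}^+)$, again uniformly. Thus $\E[N_h]\to mA_h^\alpha$, and $\operatorname{Var}(N_h)\le\E[N_h]$.

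Let $E$ be the event that
\begin{enumerate}[(a)]
\item $N_h\le m(A_h+\eta)^\alpha$ for all $h$;
\item every unmarked task has $\tau_{hk}>1/\eta$;
\item every marked task has $\tau_{hk}\in[1/M,M]$; and
\item $\bar\eps_h\le1+\eta$ for all $h$.
\end{enumerate}
We bound the upper limit, as $K\to\infty$, of the probability that each condition fails. For (a), Chebyshev's inequality and $(A_h+\eta)^\alpha-A_h^\alpha\ge\eta^\alpha$ give the bound $B\eta^{-2\alpha}/m$. For (b), the expected number of tasks with $\tau_{hk}\le1/\eta$ is at most $B\eta^{-\alpha}$ in the limit, and each is unmarked with probability at most $\eta^{-\alpha}/m$. This gives the same bound. For (c), counting expected violations gives the bound $Bm\,(1-W_m([1/M,M]))$. Condition (d) fails with vanishing probability.

By \Cref{lem:tail}.iii, we can therefore choose $m$, and then $M$, such that
\begin{equation}\label{eq:bad}
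\limsup_K\E[Z_K1_{E^c}]\le\eta .
\end{equation}

\textit{Step 4: The upper bound.} Let $x(\cdot)$ be any mechanism. By (b), (d) and (IR), the unmarked tasks contribute value at most $B\eta$ on $E$.

Fix a realization of $\mathcal G$ that satisfies (a) and (b), and define
\[
y_{hk}=w_{hk}x_{hk}\quad(k\in I_h),\qquad y_{h0}=\sum_{k\notin I_h}\eps_{hk}x_{hk}/s_K,\qquad |y|=\sum_h\sum_{k\in I_h}y_{hk}.
\]
For every type consistent with this realization, the workload of job $x$ is
\[
\sum_h\xi_h\Big(y_{h0}+\sum_{k\in I_h}\tau_{hk}y_{hk}\Big).
\]
So $y(\cdot)$ satisfies (IC) in a \emph{reduced model}, whose tasks are the $(h,0)$, with cost $\xi_h$ and weight zero, and the marked tasks, with cost $\xi_h\tau_{hk}$ and weight one. Let $D$ be the set of reduced types in the domain of $y(\cdot)$ for which (c) and (d) hold. On $D$, the map $y/(1+\eta)$ satisfies (IR) for the status quo consisting of $\bar e_h$ units of each $(h,0)$. It is bounded, and its value is at most $X:=BM$. Apply \Cref{lem:stable} to this map, with $\delta$ chosen so that $(3+X)^2\sqrt\delta\le\eta$. Neither $X$ nor $\delta$ depends on $K$, the mechanism, or the realization.

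Offer the resulting menu to a reduced type with the same $\xi$, but with the marked $\tau_{hk}$ replaced by independent draws $\tau'_{hk}$ from $W_m$. Couple each $\tau'_{hk}$ with $\tau_{hk}$ through their quantiles. The number of marked tasks is bounded by (a), and the cdf of $W_m$ is continuous and strictly increasing on $(0,\infty)$. By Step 3, the two types are then $\delta$-close with probability $1-o(1)$, uniformly over realizations. The menu thus earns at least
\[
\frac{\E[\,|y|\,1_E\mid\mathcal G]}{1+\eta}-\eta-o(1).
\]
Now let $\hat A_h=(N_h/m)^{1/\alpha}$, which is at most $A_h+\eta$. The variable $\hat A_h\tau'_{hk}$ has distribution $W_{N_h}$. After a change of units, the model with the draws $\tau'$ is therefore exactly the $N$-pool model with weights $\hat A$. No menu earns more than $\Phi(A+\eta\one)$ in that model.

Taking expectations over $\mathcal G$, and using \eqref{eq:dom} and \eqref{eq:bad} on $E^c$, we obtain
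\[
\limsup_KS_K(w)\le(1+\eta)\big(\Phi(A+\eta\one)+\eta\big)+B\eta .
\]
Letting $\eta\downarrow0$ completes the proof.
\end{proof}

\subsection{Proof of \texorpdfstring{\Cref{thm:neutral}}{Theorem 2}}\label{proof:neutral}

\begin{proof}
Let $v_N$ be the value of the $N$-pool model with $H=1$ and $\xi=\bar e=A=1$. Multiplying a type by a scalar affects neither (IC) nor (IR). The firm can ignore $\xi$, and conditioning on $\xi$ shows that it cannot do better. Hence $\Phi_N(A)=\bar eAv_N$. Since $\Phi^\circ(A)=\bar eA\,\Gamma(1-1/\alpha)$, we have $\Phi=\kappa\Phi^\circ$ with
\[
\kappa(\alpha):=\frac{\sup_Nv_N}{\Gamma(1-1/\alpha)} .
\]
The Hausdorff distance in the norm $\|\cdot\|_1$ between two compact convex sets equals the largest difference between their support functions on $\{\|w\|_\infty\le1\}$. The first claim therefore follows from \Cref{thm:agg}.

For the bounds I use a standard one-dimensional representation. Suppose that only one cost $z\in(0,\bar z)$ is private. Let $a(z)$ be the quantity of that task and $b(z)$ the workload from all the others. By (IC) and (IR), $u(z)=za(z)+b(z)$ is concave and non-decreasing, takes values in $[0,1]$, and has $u'=a$ almost everywhere. So $u(z)=u_0+\int\min\{z/p,1\}\,d\mu(p)$, where $u_0\ge0$, $\mu$ is a measure on $(0,\bar z]$, and $u_0+\int d\mu\le1$. It follows that, almost everywhere,
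\begin{equation}\label{eq:mix}
a(z)=\int\frac{1_{\{z<p\}}}{p}\,d\mu(p),\qquad b(z)=u_0+\int1_{\{z\ge p\}}\,d\mu(p).
\end{equation}

\textit{The upper bound.} Let $Q_1<Q_2<\cdots$ be the points of a Poisson process on $(0,\infty)$ that has $z^\alpha$ points in $(0,z]$ on average. Give the points independent uniform labels in $\{1,\dots,N\}$. The first points carrying each label have the joint distribution of $(t_1,\dots,t_N)$. Condition on all the labels and on $Q_2,Q_3,\dots$. One task then has private cost $z=Q_1$, with cdf $(z/Q_2)^\alpha$ on $(0,Q_2)$. Every other valuable task has a known cost of at least $Q_2$. The value of a job is at most $a+b/Q_2$, so by \eqref{eq:mix} the conditional expected value is at most
\[
\frac1{Q_2}\max_{\rho\in[0,1]}\big(1+\rho^{\alpha-1}-\rho^\alpha\big)=\frac1{Q_2}\Big(1+\frac1\alpha\Big(1-\frac1\alpha\Big)^{\alpha-1}\Big).
\]
Since $\E[1/Q_2]=\Gamma(2-1/\alpha)=(1-1/\alpha)\Gamma(1-1/\alpha)$, the upper bound follows.

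\textit{The lower bound.} By \eqref{eq:mix}, $v_1=\max_{p>0}(1-e^{-p^\alpha})/p$, which is attained by offering $1/p$ units of the task alongside the status quo. It remains to show that $v_2>v_1$. Let $p$ be a maximizer and let $c=p^\alpha$. The first-order condition is $\alpha c=e^c-1$.

With two pools, each cost has density $f(z)=\frac\alpha2z^{\alpha-1}e^{-z^\alpha/2}$, and offering $1/p$ units of either task earns $v_1$. Add a job consisting of $(1-\delta)/(2p)$ units of each task. A worker with $\min\{t_1,t_2\}<p$ switches to it if $\max\{t_1,t_2\}<\frac{1+\delta}{1-\delta}\min\{t_1,t_2\}$. Such workers have mass $4\delta\int_0^pzf(z)^2dz+o(\delta)$, and each produces $\delta/p$ less. A worker with $t_1,t_2>p$ leaves the status quo for it if $t_1+t_2<2p/(1-\delta)$. Such workers have mass $2p^2f(p)^2\delta^2+o(\delta^2)$, and each produces $(1-\delta)/p$ more. Up to $o(\delta^2)$, the net gain is $2\delta^2/p$ times
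\[
p^2f(p)^2-2\int_0^pzf(z)^2dz=\frac{\alpha e^{-c}}4\big[\alpha c^2-2(e^c-1-c)\big]=\frac{\alpha e^{-c}}4\sum_{i\ge3}\frac{(i-2)c^i}{i!}>0,
\]
where the second equality uses the first-order condition.
\end{proof}

\subsection{Proofs of \texorpdfstring{\Cref{prop:limit} and \Cref{thm:auto}}{Proposition 1 and Theorem 3}}\label{proof:auto}

\begin{proof}[Proof of \Cref{prop:limit}]
The dual objectives in \eqref{eq:L} are concave and converge locally uniformly. At a regular $\ell$ the limit has the unique maximizer $\nabla L^\infty(\ell)$. Hence maximizers exist for large $K$ and converge to it, and the surpluses converge as well.

An optimal allocation for group $j$ is a subgradient of its support function at its optimal weights. So $n_j$ is a subgradient of $S_j^\infty$ at $w=\lambda(\ell)-\pi_j$. Let $w'$ differ from $w$ only in family $h$, with $A_h(w')\le A_h(w)$. Then $n_j\cdot(w'-w)\le S_j^\infty(w')-S_j^\infty(w)\le0$. The family-$h$ part of $n_j$ is thus normal to a sublevel set of the convex function $A_h$. If $A_h(w)>0$, then $A_h$ is differentiable at $w$ and is not minimized there, so this normal is a non-negative multiple of $\nabla A_h(w)$. This is \eqref{eq:shares}.
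\end{proof}

\begin{proof}[Proof of \Cref{thm:auto}]
We first show that $S_j^\infty$ is submodular. If $H=1$, it is an increasing concave function of a sum of non-decreasing functions of single coordinates, and such functions are submodular.

If $H=2$, then $S_j^\infty(w)=\Phi_j(w_1^+,w_2^+)$. Taking positive parts commutes with meets and joins, so it suffices to consider $\Phi_j$. Let $p,q\in\R^2_+$ be unordered. They are linearly independent, the cone that they span contains $p\wedge q$ and $p\vee q$, and these two points sum to $p+q$. So $p\wedge q=ap+bq$ and $p\vee q=(1-a)p+(1-b)q$ for some $a,b\in[0,1]$. Sublinearity gives $\Phi_j(p\wedge q)+\Phi_j(p\vee q)\le\Phi_j(p)+\Phi_j(q)$.

The limiting dual objective is therefore supermodular in $\lambda$, and it has increasing differences in $(\lambda,\ell)$. Its maximizer is unique at $\ell$ and at $\ell'$, so $\lambda(\ell')\le\lambda(\ell)$ \citep{topkis1978}. This proves part i. Part ii follows because $S_j^\infty$ is non-decreasing.

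For part iii, let $w=\lambda(\ell)-\pi_j$, and let $n_j$ and $n_j'$ be the group's allocations at $\ell$ and $\ell'$. Positive surplus implies $w^+\neq0$. Moreover,
\[
w^+\cdot n_j\ge w\cdot n_j=S_j^\infty(w)=S_j^\infty(w^+)\ge w^+\cdot n_j' ,
\]
which rules out $n_j'\gg n_j$.
\end{proof}

\subsection{Proof of \texorpdfstring{\Cref{thm:anything}}{Theorem 4}}\label{proof:anything}

\begin{proof}
Write $C(\ell)=\max_{1\le i\le I}(p^i\cdot\ell+c^i)$. After adding a constant we may assume that $c^i>0$. Choose $\pi>0$ below every coordinate of every $p^i$, and let $q^i=(p^i-\pi\one,c^i)\in\R^{d+1}_{++}$. Choose $t\in\R^{d+1}$ with $t\gg q^i$ for all $i$. For $\mu\in(0,1)$, define
\[
\rho=\frac{1-\mu}{\mu},\qquad g^i=\frac{t-q^i}{\rho},\qquad\bar g=\frac1I\sum_ig^i .
\]
As $\mu\downarrow0$, each $g^i$ tends to zero while $\rho g^i\gg0$ stays fixed. So we can choose $\mu$ such that, for all $i$, $g^i\le\delta t$ and
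\begin{equation}\label{eq:small}
I(\bar g-g^i)-g^i\le\rho g^i .
\end{equation}

Write a job as $(z,y)$, where $z\in\R^{d+1}_+$ lists the automatable tasks and task $a$, and $y$ is the quantity of task $b$. In group 1, the type is $\theta^0=(t,1)$ with probability $\mu$, and is $\theta^i=(t+g^i,1)$ with probability $\mu'=(1-\mu)/I$ for each $i\ge1$. The status quo is $e=(\one/\mu,0)$, and $\pi_1=\pi\one$. Let $R=\theta^0\cdot e$. Group 2 has the single type $\theta^0$, status quo $2e$, and costs $\pi_2=\pi_1+\theta^0$. All types are $\delta$-close. Set $\ell_a=1$ and $\ell_b=R$.

\textit{Claim 1.} Every $(n,n_b)\in\F_1$ satisfies $n_b+q^i\cdot n\le R$ for all $i$.

Let $(z^r,y^r)$ be the job of type $\theta^r$ and let $u_r$ be its workload. By (IR) and (IC),
\[
u_0\le R,\qquad u_i\le u_0+g^i\cdot z^0,\qquad u_r\le u_i+(g^r-g^i)\cdot z^i\quad(r\ge1).
\]
Using these inequalities, and then \eqref{eq:small} and $1-\mu=\rho\mu$, we get
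\begin{align*}
n_b+t\cdot n&=\mu u_0+\mu'\sum_{r\ge1}(u_r-g^r\cdot z^r)\\
&\le R+(1-\mu)\,g^i\cdot z^0+\mu'\big(I(\bar g-g^i)-g^i\big)\cdot z^i\\
&\le R+\rho g^i\cdot(\mu z^0+\mu'z^i)\ \le\ R+\rho g^i\cdot n .
\end{align*}
Since $t-\rho g^i=q^i$, the claim follows.

\textit{Claim 2.} For every $n\in[0,1]^{d+1}$, the point $(n,R-\max_iq^i\cdot n)$ belongs to $\F_1$.

Let $z=n/\mu\le\one/\mu$. Give type $\theta^0$ the job $(z,R-t\cdot z)$, which is non-negative. Give all other types the job $(0,y)$, where $y=R+\min_ig^i\cdot z$. Type $\theta^0$ has workload $R\le y$. Type $\theta^i$ has workload $y$, and would have $R+g^i\cdot z\ge y$ from the other job. Also $R+g^i\cdot z\le\theta^i\cdot e$. So (IC) and (IR) hold. The aggregate quantity of task $b$ is $R-t\cdot n+\rho\min_ig^i\cdot n=R-\max_iq^i\cdot n$.

\textit{The labor-cost function.} Consider any requirement $\hat\ell\in\R^{d+2}_+$, and suppose that group 1 supplies $\hat n\le\hat\ell$. Since $\theta^0\ge(q^i,1)$, Claim 1 shows that the total cost satisfies
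\begin{equation}\label{eq:support}
\pi_1\cdot\hat\ell+\theta^0\cdot(\hat\ell-\hat n)\ \ge\ \big(\pi_1+(q^i,1)\big)\cdot\hat\ell-R\qquad\text{for every }i.
\end{equation}
At $\hat\ell=(\ell,1,R)$, the right side equals $p^i\cdot\ell+c^i+\pi(1+R)$. Let group 1 supply the point in Claim 2 with $n=(\ell,1)$, and let group 2 supply the rest of task $b$. This is feasible, because $\F_2=\{\hat n\ge0:\theta^0\cdot\hat n\le2R\}$. It attains the largest of the bounds in \eqref{eq:support}. Hence $L(\ell,1,R)=C(\ell)+\pi(1+R)$. Moreover, \eqref{eq:support} shows that $\pi_1+(q^i,1)$ is a vector of task prices whenever piece $i$ is active. Its first $d$ coordinates are $p^i$.

\textit{The many-task limit.} Let $H=d+2$. Fix a group and $A\in\R^H_+$, and let $S$ be the group's support function in the economy just constructed. I claim that $\Phi(A)\to S(A)$ as $\alpha\to\infty$.

Given a mechanism $y$ in a pool model, condition on all the $t_{hi}$ and set $x_h=\sum_{i\ge0}t_{hi}y_{hi}$. This is a mechanism for the types $\xi$, and the value of $y$ is at most $(\max_h1/T_h)\,A\cdot x$. By \eqref{eq:frechet}, $\Phi(A)\le H^{1/\alpha}\Gamma(1-1/\alpha)S(A)$. Conversely, a mechanism $x$ for the types $\xi$ gives a mechanism $y_{h1}=x_h$, $y_{h0}=0$ for the pool types with $N=\one$ and all $t_{h1}=1$. As $\alpha\to\infty$, the actual $t_{h1}$ tend to one in probability. \Cref{lem:stable} therefore gives $\liminf\Phi(A)\ge S(A)$.

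Thus $S_j^\infty(w)\to S_j(w^+)$, which is the support function of the downward closure of $\F_j$ in the non-negative orthant. Claims 1 and 2 hold for this closure because $q^i\ge0$, and $\F_2$ is already downward closed. So the labor cost computed from the closures is the same at the points $(\ell,1,R)$. For $\ell\gg0$ these points are interior to $\F_2$, because $\theta^0\cdot(\ell,1,R)\le(1+\mu)R<2R$. Finally, if finite convex functions converge pointwise to a finite function, their conjugates converge uniformly on compact subsets of the interior of the domain of its conjugate \citep[Theorems 7.17 and 11.34]{rw1998}. This gives the last assertion.
\end{proof}

\subsection{Proof of \texorpdfstring{\Cref{thm:wage}}{Theorem 5}}\label{proof:wage}

\begin{proof}
We follow the proof of \Cref{thm:agg}, taking $\nu_{hk}=1/K$. The bound \eqref{eq:dom} and \Cref{lem:stable} must be replaced. Write $\phi=w\cdot x-\omega$ for profit and $u=\theta\cdot x$ for workload, and let $\gamma'=\gamma/(\gamma-1)<\alpha$.

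\textit{A bound on profit.} Let $Y$ be the worker's largest ratio of weight to cost, or zero if that is negative. If $U\ge0$ and $\phi\ge0$, then $u^\gamma\le\omega\le w\cdot x\le Yu$. Hence
\begin{equation}\label{eq:wagebound}
u\le Y^{1/(\gamma-1)}\qquad\text{and}\qquad\phi\le Y^{\gamma'} .
\end{equation}
In the original model $Y\le BY_K$, and $Y_K^{\gamma'}$ is uniformly integrable for large $K$ by \Cref{lem:tail}.ii. In a pool model $Y\le\max_hA_h/(\xi_hT_h)$, so $\Psi$ is finite. As a supremum of non-decreasing affine functions, $\Psi$ is non-decreasing, convex and lower semicontinuous. It is continuous on $\R^H_+$ because $\Psi(A+\eta\one)\le(1-\eta)\Psi(A)+\eta\Psi(A+\one)$ for $\eta\in(0,1)$.

\textit{Stability.} Take bounded non-negative weights, and a non-empty set $D$ of types within a compact subset of the positive orthant. Suppose that contracts assigned to $D$ are incentive compatible, with $U\ge0$ and $\phi\ge0$. By \eqref{eq:wagebound} they are bounded. So on the closure of this set of contracts, moving from a type in $D$ to a $\delta$-close type changes the disutility of work by at most $\rho=B_0\delta$. Here $\delta<1$, and $B_0$ depends only on $\gamma$, the compact set, the number of tasks, and the bound on the weights.

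Offer this closure, with the wage in each contract raised by $\rho$ plus $\sqrt\delta$ times that contract's profit. Let $\theta'$ be $\delta$-close to $\theta\in D$. By taking the modified contract of $\theta$, type $\theta'$ obtains at least $U(\theta)$, so she accepts with probability at least $P(U(\theta))$. Suppose she prefers a contract whose original profit was $\hat\phi\ge0$. Incentive compatibility for $\theta$ implies $\sqrt\delta\,(\phi(\theta)-\hat\phi)\le2\rho$. The firm's profit on this contract is now $(1-\sqrt\delta)\hat\phi-\rho$. Its expected profit from $\theta'$ is therefore at least $\phi(\theta)P(U(\theta))-O(\sqrt\delta)$, and from any other type it is at least $-\rho$.

\textit{The lower bound.} The reduction to suitable $N$ and the construction of the pools in Step 1 are unchanged. Take a nearly optimal set of contracts for the $N$-pool model. Let $D$ be a compact set of types with $U\ge0$ and $\phi\ge0$ that accounts for all but $\eta$ of the positive part of expected profit. Apply the stability argument, and translate jobs as in Step 2, leaving wages unchanged. The same coupling gives $\liminf\Pi_K(w)\ge\Psi(A)$.

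\textit{The upper bound.} Mark tasks as in Step 3, and choose $m$ and $M$ so that $\limsup_K\E[Y_K^{\gamma'}1_{E^c}]\le\eta$. Only types with $U\ge0$ and $\phi\ge0$ yield positive profit. For these types, (b) and \eqref{eq:wagebound} bound the value of the unmarked tasks on $E$ by $B\eta Y_K^{1/(\gamma-1)}$, whose expectation is at most $B\eta$. With $y$ defined as in Step 4, it remains to bound $\E[(|y|-\omega)^+P(U)1_E]$.

Given $\mathcal G$, the contracts $(y,\omega)$ are incentive compatible in the reduced model. Let $D$ be the set of reduced types that satisfy (c), $U\ge0$ and $|y|\ge\omega$. If $D$ is empty there is nothing to bound. Otherwise, apply the stability argument, and then the coupling and change of units of Step 4. This bounds the conditional expectation by $\Psi(A+\eta\one)+\eta+o(1)$, uniformly over realizations that satisfy (a) and (b). Hence $\limsup\Pi_K(w)\le\Psi(A+\eta\one)+B\eta$. Letting $\eta\downarrow0$ completes the proof.
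\end{proof}

\end{document}
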